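\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{An elementary proof of $W^{1,q}$ estimates for the extremal solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sanch\'on's gradient inequality for minimal solutions
of $-\Delta u=\lambda f(u)$, and of the $W^{1,2\frac{n-1}{n-2}}$ regularity of
the extremal solution in convex domains. One integration by parts and the
Euclidean Sobolev inequality replace the Sobolev inequality on hypersurfaces.
The argument also removes the surface term from the gradient inequality and
raises the exponent to $\frac{2n}{n-2}$.
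\end{abstract}

\end{frontmatter}

\section{Introduction}

Given a smooth bounded domain $\Omega\subset\mathbb{R}^n$ and a number
$\lambda>0$, we study the Dirichlet problem
\begin{equation}\label{problem}
\left\{
\begin{array}{rcll}
-\Delta u&=&\lambda f(u)&\textrm{in }\Omega,\\
u&=&0&\textrm{on }\partial\Omega,
\end{array}
\right.
\end{equation}
under the hypotheses
\begin{equation}\label{hyp}
f\in C^1(\mathbb{R}),\qquad f>0,\qquad f'\geq0,\qquad
\lim_{t\to+\infty}\frac{f(t)}{t}=+\infty.
\end{equation}

The basic theory goes back to Crandall and Rabinowitz~\cite{CR75} and to Brezis
\textit{et al.}~\cite{BCMR96}; see also \cite[Section~1]{Cabre10} and
\cite{Dupaigne}. For $\lambda$ below an extremal value
$\lambda^\star\in(0,+\infty)$, problem \eqref{problem} has a smallest positive
solution $u_\lambda\in C^2(\overline\Omega)$, the \textit{minimal solution}. It
is the pointwise limit of the nonnegative functions
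$v_k\in C^2(\overline\Omega)$ defined by
\begin{equation}\label{iteration}
v_0=0,\qquad -\Delta v_{k+1}=\lambda f(v_k)\ \textrm{ in }\Omega,\qquad
v_{k+1}=0\ \textrm{ on }\partial\Omega,
\end{equation}
and it is semistable, that is,
\begin{equation}\label{stable}
\int_\Omega\lambda f'(u_\lambda)\varphi^2\,dx\leq\int_\Omega|\nabla\varphi|^2\,dx
\qquad\textrm{for all }\varphi\in H^1_0(\Omega).
\end{equation}
As $\lambda\uparrow\lambda^\star$, the minimal solutions increase to a function
$u^\star\in L^1(\Omega)$, the \textit{extremal solution}.

Brezis and V\'azquez~\cite{BV97} asked whether $u^\star$ always lies in
$H^1_0(\Omega)$, and Nedev~\cite{Nedev01} showed that it does when $\Omega$ is
convex. Sanch\'on~\cite[Theorem~1.1]{Sanchon} went further. For $n\geq3$ and any
smooth bounded $\Omega$, he proved that
$$
I(t):=\int_{\{u_\lambda\geq t\}}(1+|\nabla u_\lambda|^2)^{\frac{n-1}{n-2}}\,dx
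$$
satisfies, for some $C=C(n)>0$ and a.e.\
$t\in(0,\|u_\lambda\|_{L^\infty(\Omega)})$,
\begin{equation}\label{sanchon}
\begin{split}
C\,I(t)^{2\frac{n-1}{n}}\leq{}&
\frac{I(t)}{t^2}\int_{\{u_\lambda\leq t\}}(1+|\nabla u_\lambda|^2)|\nabla u_\lambda|^2\,dx\\
&+\left(\int_{\{u_\lambda=t\}}(1+|\nabla u_\lambda|^2)^{\frac12\frac{n-1}{n-2}}\,dS\right)^2.
\end{split}
\end{equation}
From this he deduced that $u^\star\in W^{1,2\frac{n-1}{n-2}}_0(\Omega)$ for
convex $\Omega$.

We give an elementary proof of both assertions, in the following stronger form.

\begin{theorem}\label{main}
Suppose that $n\geq3$, that $\Omega\subset\mathbb{R}^n$ is a smooth bounded
domain, and that $f$ satisfies \eqref{hyp}. Then, for all
$\lambda\in(0,\lambda^\star)$ and all $t>0$,
\begin{equation}\label{estimate}
\left(\int_{\{u_\lambda\geq t\}}\!(1+|\nabla u_\lambda|^2)^{\frac{n}{n-2}}dx\right)^{\frac{n-2}{n}}
\leq\frac{400n^2}{t^2}\int_{\{u_\lambda\leq t\}}\!(1+|\nabla u_\lambda|^2)|\nabla u_\lambda|^2dx.
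\end{equation}
In particular, \eqref{sanchon} holds with $C=1/(400n^2)$, even without its last
term.

When $\Omega$ is also convex,
$u^\star\in W^{1,\frac{2n}{n-2}}_0(\Omega)\subset W^{1,2\frac{n-1}{n-2}}_0(\Omega)$.
\end{theorem}

Earlier gradient estimates for general $f$ start from an inequality of Sternberg
and Zumbrun~\cite{SZ1,SZ2}, obtained by testing \eqref{stable} with
$|\nabla u_\lambda|$ times a cut-off function. Cabr\'e~\cite{Cabre10} and Cabr\'e
and Sanch\'on~\cite{CS13} read it as a bound on the curvature of the level sets,
to be combined with the Michael--Simon and Allard Sobolev inequality. The proof
of \eqref{sanchon} in \cite{Sanchon} does the same on the graph of $u_\lambda$.
It needs an identity for the second fundamental form and the version of that
Sobolev inequality for hypersurfaces with boundary.

Cabr\'e, Figalli, Ros-Oton, and Serra~\cite{CFRS} later proved that stable
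solutions are regular for $n\leq9$, and obtained a $W^{1,2+\gamma}$ estimate in
all dimensions. For the latter they used the sign of $\Delta u$ and an
integration by parts to bound $|\nabla u||D^2u|$ in $L^1_{\rm loc}$.
Peng~\cite[Lemma~2.2]{Peng} combined this bound with the Euclidean $W^{1,1}$
Sobolev inequality. His lemma is the closest precedent of our argument, but its
exponent $\frac{2n}{n-1}$ is smaller than $2\frac{n-1}{n-2}$.

Recently, Huang, Zhou, and Zou~\cite[Theorem~1.1]{HZZ} obtained interior gradient
estimates whose exponent, for $f\geq0$, equals $\frac{2n}{n-2}$ if $n=3$ and is
larger if $n\geq4$. The last assertion of Theorem~\ref{main} can therefore also
be deduced from their work and classical boundary estimates. That route passes
through energy decay estimates and a Morrey--BV interpolation inequality. Our
contribution is the short proof, together with inequality \eqref{estimate}.

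We use the following pointwise fact, in which $|D^2u|^2=\sum_{i,j}u_{ij}^2$.

\begin{proposition}\label{pointwise}
Let $n\geq2$, let $u\in C^2(\Omega)$ satisfy $\Delta u\leq0$, and set
$w:=\sqrt{1+|\nabla u|^2}$. Then $|\nabla w|\leq|D^2u|$, and the function
$\sigma:=\sqrt{|D^2u|^2-|\nabla w|^2}$ satisfies
\begin{align}
|\nabla w|&\leq(n-1)\sigma-\Delta u,\label{point1}\\
\nabla u\cdot\nabla w&\leq(n-1)\sigma w.\label{point2}
\end{align}
\end{proposition}

\begin{remark}
(i) Bounds like \eqref{point1}, with $|\nabla u|$ in place of $w$, appear in
\cite{CFRS,HZZ,Peng}. The weight $w$ and the cut-off $\min\{u_\lambda/t,1\}$ used
below come from \cite{Cabre10,Sanchon}.

(ii) As in \cite{Sanchon}, convexity serves only to bound $u_\lambda$ near
$\partial\Omega$. This bound is a classical consequence of the moving planes
method \cite{dFLN,GNN}. We include a direct proof for minimal solutions
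(Lemma~\ref{boundary}), which applies the same reflection idea to the iteration
\eqref{iteration}.
\end{remark}

The idea of the proof is as follows. Semistability controls $\sigma$ in $L^2$, so
the only bad term in \eqref{point1} is $-\Delta u$. Multiply this term by
\textit{any} positive power $w^p$ and integrate by parts: by \eqref{point2}, the
result is controlled by the integral of $w^p\sigma$. The estimates of
\cite{CFRS,Peng} described above correspond to $p=1$. We take $p=\frac{n}{n-2}$,
as in the usual derivation of the $W^{1,2}$ Sobolev inequality from the $W^{1,1}$
one, and the estimate closes in one step.

Section~\ref{section2} states the two textbook inequalities that we need and
proves Proposition~\ref{pointwise}. Section~\ref{section3} contains the proof of
Theorem~\ref{main}.

\section{Elementary inequalities. Proof of Proposition~\ref{pointwise}}\label{section2}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$,
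$d(x):={\rm dist}(x,\partial\Omega)$, and
$\Omega_\varepsilon:=\{x\in\Omega:d(x)<\varepsilon\}$. The Euclidean Sobolev
inequality \cite[Theorem~7.10]{GT} gives
\begin{equation}\label{sobolev}
\|\psi\|_{\frac{n}{n-1}}\leq\|\nabla\psi\|_1
\qquad\textrm{for all }\psi\in W^{1,1}_0(\Omega).
\end{equation}
For the assertion on $u^\star$ we also need the gradient estimate for the Poisson
equation: if $u\in C^2(\overline\Omega)$ vanishes on $\partial\Omega$, then
\begin{equation}\label{poisson}
\|\nabla u\|_{L^\infty(\Omega_{\varepsilon/2})}\leq C(\Omega,\varepsilon)
\left(\|u\|_{L^\infty(\Omega_\varepsilon)}+\|\Delta u\|_{L^\infty(\Omega_\varepsilon)}\right).
\end{equation}
This follows, for instance, from \cite[Theorems~9.11 and~9.13]{GT} and Morrey's
embedding.

\begin{proof}[Proof of Proposition~{\rm\ref{pointwise}}]
At a given point, order the eigenvalues of $D^2u$ so that
$|\mu_1|\leq\dots\leq|\mu_n|$. Since $\nabla w=D^2u\,\nabla u/w$ and
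$|\nabla u|\leq w$, we have $|\nabla w|\leq|\mu_n|\leq|D^2u|$. Hence
$\sigma^2\geq\mu_1^2+\dots+\mu_{n-1}^2$, and therefore
$$
|\mu_i|\leq\sigma\quad\textrm{for }i<n,\qquad
|\mu_n-\Delta u|\leq(n-1)\sigma.
$$
As $\Delta u\leq0$, we get $|\mu_n|\leq(n-1)\sigma-\Delta u$, which proves
\eqref{point1}. We also get $\mu_i\leq(n-1)\sigma$ for every $i\leq n$, so that
\[
\nabla u\cdot\nabla w=\frac{\nabla u\cdot D^2u\,\nabla u}{w}
\leq(n-1)\sigma\frac{|\nabla u|^2}{w}\leq(n-1)\sigma w.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{section3}

In this section $n$, $\Omega$, and $f$ are as in Theorem~\ref{main}, and
$u=u_\lambda$ with $\lambda\in(0,\lambda^\star)$. Since $f>0$,
Proposition~\ref{pointwise} applies to $u$, and we keep its notation $w$ and
$\sigma$. Both parts of the theorem come from the next inequality.

\begin{lemma}\label{key}
If $\eta\geq0$ is Lipschitz in $\overline\Omega$ and vanishes on
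$\partial\Omega$, then
\begin{equation}\label{keyineq}
\|w\eta\|_{\frac{2n}{n-2}}\leq20n\,\|w\nabla\eta\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Each derivative $u_i\in C^1(\overline\Omega)$ is a weak solution of
$-\Delta u_i=\lambda f'(u)u_i$. Test this equation with $u_i\eta^2$ and sum over
$i$, noting that $\sum_iu_i\nabla u_i=w\nabla w$. Using $f'\geq0$,
$|\nabla u|\leq w$, and \eqref{stable} with $\varphi:=w\eta$, we find
\begin{align*}
\int_\Omega\left(|D^2u|^2\eta^2+2w\eta\,\nabla w\cdot\nabla\eta\right)dx
&=\int_\Omega\lambda f'(u)|\nabla u|^2\eta^2\,dx\\
&\leq\int_\Omega|\eta\nabla w+w\nabla\eta|^2\,dx.
\end{align*}
When the square is expanded, the mixed terms cancel and we are left with the
Sternberg--Zumbrun type inequality $\|\sigma\eta\|_2\leq\|w\nabla\eta\|_2$. Thus
\begin{equation}\label{G}
G:=(n-1)\sigma\eta+w|\nabla\eta|\qquad\textrm{satisfies}\qquad
\|G\|_2\leq n\|w\nabla\eta\|_2.
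\end{equation}

Let $p:=\frac{n}{n-2}\in(1,3]$. By \eqref{point1} we have
$|\nabla\varphi|\leq G-\eta\Delta u$. An integration by parts and \eqref{point2}
give
\begin{align*}
-\int_\Omega\varphi^p\eta\,\Delta u\,dx
&=\int_\Omega\nabla u\cdot\nabla(w^p\eta^{p+1})\,dx\\
&=\int_\Omega\varphi^p\left(p\,\eta\,\frac{\nabla u\cdot\nabla w}{w}
+(p+1)\nabla u\cdot\nabla\eta\right)dx\\
&\leq(p+1)\int_\Omega\varphi^pG\,dx.
\end{align*}
Consequently,
$\int_\Omega\varphi^p|\nabla\varphi|\,dx\leq(p+2)\int_\Omega\varphi^pG\,dx$.

Now apply \eqref{sobolev} to $\psi=\varphi^{p+1}$. Since
$(p+1)\frac{n}{n-1}=2p$ and $(p+1)(p+2)\leq20$, the Cauchy--Schwarz inequality
yields
$$
\|\varphi\|_{2p}^{p+1}\leq(p+1)\int_\Omega\varphi^p|\nabla\varphi|\,dx
\leq20\int_\Omega\varphi^pG\,dx\leq20\,\|\varphi\|_{2p}^p\|G\|_2.
$$
As $\varphi$ is bounded, it follows that $\|\varphi\|_{2p}\leq20\|G\|_2$. Together
with \eqref{G}, this proves \eqref{keyineq}.
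\end{proof}

Next we prove the classical boundary bound in the case that we need.

\begin{lemma}\label{boundary}
If $\Omega$ is convex, there are $\varepsilon,\rho>0$, depending only on
$\Omega$, such that $u\leq\|u\|_1/|B_\rho|$ in $\Omega_\varepsilon$.
\end{lemma}

\begin{proof}
By the uniform interior ball condition, there is $\varepsilon>0$ such that
\begin{equation}\label{union}
\Omega=\bigcup_{z\in K}B_{2\varepsilon}(z),\qquad\textrm{where }
K:=\{z:B_{2\varepsilon}(z)\subset\Omega\}.
\end{equation}
The set $K$ is compact and convex. Put
$\rho:=\varepsilon^2/(2\,{\rm diam}\,\Omega)$. Fix $x\in\Omega_\varepsilon$, let
$a$ be the point of $K$ nearest to $x$, and let $y\in B_\rho(a)$. It suffices to
show that $y\in\Omega$ and $u(x)\leq u(y)$, since we can then average over $y$.

For every $z\in K$, the convexity of $K$ gives
$|x-z|^2-|a-z|^2\geq|x-a|^2\geq\varepsilon^2$. Hence
$|x-z|\geq|a-z|+\rho>|y-z|$. Thus $K$ does not meet the open half-space $H$ of
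points closer to $x$ than to $y$. The reflection $R$ across $\partial H$
therefore satisfies $|R\xi-z|\leq|\xi-z|$ for all $\xi\in H$ and $z\in K$. By
\eqref{union}, $R$ maps $\Sigma:=\Omega\cap H$ into $\Omega$. In particular,
$y=Rx\in\Omega$.

Let $v_k$ be as in \eqref{iteration}, and set $h_k:=v_k\circ R-v_k$ in
$\overline\Sigma$. We have $h_k\geq0$ on $\partial\Sigma$, because $R$ fixes
$\partial H$ pointwise and $v_k\geq0$ vanishes on $\partial\Omega$. Clearly
$h_0=0$. If $h_k\geq0$, then
$$
-\Delta h_{k+1}=\lambda\big(f(v_k\circ R)-f(v_k)\big)\geq0\quad\textrm{in }\Sigma,
$$
so $h_{k+1}\geq0$ by the maximum principle. Thus $v_k(x)\leq v_k(y)$ for all $k$,
and in the limit $u(x)\leq u(y)$.
\end{proof}

It remains to make two choices of $\eta$ in Lemma~\ref{key}.

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Take $\eta=\min\{u/t,1\}$ in \eqref{keyineq} and square both sides. This gives
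\eqref{estimate}. Since $w\geq1$, the left-hand side of \eqref{estimate} is at
least $I(t)^{\frac{n-2}{n}}$. Multiplying by $I(t)$ we obtain
$$
\frac{1}{400n^2}\,I(t)^{2\frac{n-1}{n}}
\leq\frac{I(t)}{t^2}\int_{\{u\leq t\}}(1+|\nabla u|^2)|\nabla u|^2\,dx,
$$
which implies \eqref{sanchon}.

Now let $\Omega$ be convex. By Lemma~\ref{boundary}, in $\Omega_\varepsilon$ we
have $0\leq u\leq M:=\|u^\star\|_1/|B_\rho|$, and hence
$|\Delta u|\leq\lambda^\star f(M)$. By \eqref{poisson}, $w\leq L$ in
$\Omega_{\varepsilon/2}$ for some $L$ independent of $\lambda$. The choice
$\eta=\min\{2d/\varepsilon,1\}$ in \eqref{keyineq} then gives
$$
\|w\|_{L^{\frac{2n}{n-2}}(\Omega\setminus\Omega_{\varepsilon/2})}
\leq\frac{40n}{\varepsilon}\,L\,|\Omega|^{1/2}.
$$
Thus the family $(u_\lambda)_{0<\lambda<\lambda^\star}$ is bounded in the
reflexive space $W^{1,\frac{2n}{n-2}}_0(\Omega)$. Since $u_\lambda\to u^\star$ in
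$L^1(\Omega)$ by monotone convergence, $u^\star$ belongs to this space.
\end{proof}

\end{document}
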